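# A short proof of the Nakanishi–Schlag center-stable manifold theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the theorem of Nakanishi and Schlag on the center-stable manifold of the solitons of the nonlinear Klein–Gordon equation. The proof uses no modulation equations, no truncated equation, no mobile distance and no graph transform. We study the set of trapped solutions directly, through the time-$T$ map of the original equation. A degree argument produces trapped solutions. One estimate on the difference of two of them then gives uniqueness, Lipschitz continuity and $C^{1,1}$ regularity. The regularity is better than in the original theorem and needs no extra hypothesis on the nonlinearity.

## 1. Introduction

Consider
$$\ddot u-\Delta u+u=f(u),\qquad (t,x)\in\mathbb R^{1+d},\tag{1.1}$$
with $\vec u=(u,\dot u)$ in $\mathcal H=H^1\times L^2$, whose norm is $\|\cdot\|$. Assume that $f\in C^2(\mathbb R)$ and $f(0)=f'(0)=0$. If $d\ge2$, assume also that
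$$|f''(a)|\lesssim 1+|a|^{p-2}\quad\text{for some } p\ge2 \text{ with } (d-2)p<d+2 .$$
Let $Q\in H^1\setminus\{0\}$ solve $-\Delta Q+Q=f(Q)$, and assume that
$$L_+=-\Delta+1-f'(Q)\quad\text{satisfies}\quad \ker L_+=\operatorname{span}\{\partial_1Q,\dots,\partial_dQ\}.\tag{1.2}$$
Let $K$ be the number of negative eigenvalues of $L_+$, with multiplicity.

For $\xi\in\mathbb R^d$ put $\gamma=\sqrt{1+|\xi|^2}$ and $\ell=\xi/\gamma$. Let $B$ be the linear map equal to $\gamma$ on $\mathbb R\xi$ and to $1$ on $\xi^\perp$. With $\tau_cu=u(\cdot-c)$, define
$$Q_\xi=Q\circ B,\quad \vec Q_\xi=(Q_\xi,-\ell\cdot\nabla Q_\xi),\quad S_\xi=\{\tau_c\vec Q_\xi:c\in\mathbb R^d\},\quad S=\bigcup_\xi S_\xi .$$
The solution with data $\vec Q_\xi$ is the soliton $Q_\xi(x-\ell t)$. Put $d_\xi(u)=\operatorname{dist}(u,S_\xi)$. A *neighborhood of $S$* is understood to be uniform under translations: for each $\xi$ it contains a tube $\{d_\xi<a_\xi\}$. Remark 7 explains why (6) below must be read in this way.

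**Theorem 1.** *There is an embedded $C^{1,1}$ submanifold $M\subset\mathcal H$ containing $S$, with the following properties.*

1. *$M$ has codimension $K$.*
2. *Solutions starting on $M$ exist and remain on $M$ for all $t\ge0$.*
3. *$M$ is invariant under spatial translations.*
4. *For each orthochronous Lorentz transformation $\Lambda$, each point of $S$ has a neighborhood $V$ such that, if $\vec u(0)\in M\cap V$, then $u\circ\Lambda$ is a solution lying on $M$ for all $t\geq0$.*
5. *If $L_+\rho=-k^2\rho$ with $k>0$, then for $u=(u_1,u_2)\in M$ near $\vec Q_0$,*
$$\langle u_2,\rho\rangle_{L^2}=-k\langle u_1-Q,\rho\rangle_{L^2}+O(\|u-\vec Q_0\|^2).$$
6. *Every neighborhood $O$ of $S$ contains a neighborhood $O'$ such that solutions starting in $O'\cap M$ remain in $O\cap M$ for all $t\ge0$.*
7. *There is a neighborhood $O_*$ of $S$ such that every solution starting in $O_*\setminus M$ leaves $O_*$ in finite positive time.*

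Here $C^{1,1}$ means that the derivative is locally Lipschitz. Theorem 1 contains [NS, Theorem 1.1]. There $M$ is Lipschitz, and an eighth assertion says that it is $C^{1,\min(1,p-2)}$ under a Hölder condition on $f''$. The companion result on stable and unstable manifolds, [NS, Theorem 1.2], is proved in the appendix.

### Previous work

Bates and Jones [BJ] treated radial solutions for $p<d/(d-2)$. Without radial symmetry the soliton moves, and modulating its position produces a transport term that loses a derivative. Nakanishi and Schlag [NS] truncate the modulated equation and run the graph transform in a nonlinear "mobile distance". They restrict the resulting graph to zero momentum and extend it by Lorentz transformations. For regularity they find a second invariant class of graphs, defined through "mobile derivatives".

Jin, Lin and Zeng [JLZ] replace the mobile distance by bundle coordinates. They treat the Gross–Pitaevskii equation and point out that their method adapts to (1.1). It still requires a transformed and truncated system, a Lyapunov–Perron construction for that system, and a separate smoothness proof. Constructions based on global dispersive estimates, such as [CJ], also give scattering, but need spectral hypotheses that are not assumed here.

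### What is new

The flow of (1.1) is $C^{1,1}$ on $\mathcal H$. A derivative is lost only when two solutions are translated by different amounts, and we always translate both by the same amount. The two solutions may then drift far apart. This does no harm, because trapped solutions are bounded: the slow growth of their difference, proved while it is small, persists trivially afterwards (Lemma 5). The difference therefore solves the linearized equation up to a quadratic error in an exponentially weighted norm. One Neumann series then gives $C^{1,1}$ regularity.

The argument works in the same way at every momentum. Nonlinear solutions are Lorentz transformed only to prove (4).

Several ingredients are borrowed.

- Comparing two solutions in the frame of one of them is the idea of the ignition lemma of Krieger, Nakanishi and Schlag [KNS].
- Topological existence followed by difference estimates is used in codimension one in [KNS, MMNR].
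- The boosted eigenfunctions and the dimension count in Section 3 follow Côte–Muñoz [CMu] and Côte–Martel [CMa].
- Continuing a solution outside a light cone in order to boost it is standard; see [KSV, NS].

We use no result from these papers. The inputs are the Brouwer degree and the classical facts in Section 2.

## 2. Standard facts

**Elliptic theory** (see [BL, A]). We have $Q\in H^3\cap L^\infty$, and $Q$ and its first two derivatives decay exponentially. Let $\rho_1,\dots,\rho_K$ be orthonormal in $L^2$, with $L_+\rho_j=-k_j^2\rho_j$ and $k_j>0$. Here $K\ge1$, because $\partial_1Q$ changes sign. The function $\rho_j$ decays at every exponential rate below $(1+k_j^2)^{1/2}$. In particular $e^{k_j|x|}\rho_j\in H^1$.

After a translation, $Q$ is radial. For $d=1$ this follows from ODE uniqueness at a maximum of $|Q|$. For $d\ge2$, arrange that $\int xQ^2=0$. By (1.2), $(x_i\partial_j-x_j\partial_i)Q=a\cdot\nabla Q$ for some $a\in\mathbb R^d$. Multiplying by $xQ$ and integrating gives $a=0$.

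**The Cauchy problem.** Let $q=\frac{d+2}{d-2}$ if $d\ge3$ (the hypotheses force $d\le5$), and $q=p+1$ if $d\le2$. When $d=1$, take $p=2$ and use $H^1\subset L^\infty$. For a compact interval $I$, let $Y(I)$ be the space of $u$ with $\vec u\in C(I;\mathcal H)$ and $u\in L^q(I;L^{2q})$. Solutions are distributional solutions in this class.

Write $\Box=\partial_t^2-\Delta$. The energy inequality, with the Strichartz estimate [KT] or Sobolev's inequality, gives for $0\in I$
$$\|w\|_{Y(I)}\le C_I\big(\|\vec w(0)\|+\|(\Box+1)w\|_{L^1(I;L^2)}\big).\tag{2.1}$$
For $|I|\le1$, interpolation between $L^1L^2$ and $L^qL^{2q}$ bounds the $L^2L^4$ and $L^pL^{2p}$ norms by $C|I|^\theta\|\cdot\|_Y$, with $\theta>0$. Hence, by Hölder's inequality, on bounded subsets of $Y(I)$,
$$\|(f'(u)-f'(\tilde u))w\|_{L^1L^2}\lesssim |I|^\theta\|u-\tilde u\|_Y\|w\|_Y .$$
So the Duhamel map is a $C^{1,1}$ contraction for short times. Consequently solutions depend on their data in a $C^{1,1}$ way, and they continue as long as they are bounded in $\mathcal H$. The flow maps $\Phi_t$ are $C^{1,1}$ diffeomorphisms between open subsets of $\mathcal H$, and $D\Phi_t$ is given by the linearized equation.

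We also use finite speed of propagation, and conservation of
$$E(u)=\tfrac12\|u\|^2-\int\!\!\int_0^{u_1(x)}f(a)\,da\,dx,\qquad P(u)=\int u_2\nabla u_1\,dx .$$
Both functionals are $C^2$ on $\mathcal H$. Since $E(u)\simeq\|u\|^2$ near $0$, small data give global solutions of comparable size.

## 3. The linearized flow

In Sections 3 and 4 we fix $\xi$ and write $\varphi=\vec Q_\xi$. Constants may depend on $\xi$.

The flow $\Psi_t=\tau_{-\ell t}\Phi_t$ commutes with translations, fixes each point of $S_\xi$, and conserves $W=E+\ell\cdot P$. Completing the square gives
$$W(u)=\gamma^{-1}E(\Theta u),\qquad \Theta u=(u_1,\,u_2+\ell\cdot\nabla u_1)\circ B^{-1}.$$
Here $\Theta$ is an isomorphism of $\mathcal H$ with $\Theta\varphi=(Q,0)$. So $\varphi$ is a critical point of $W$, with Hessian
$$h(v,v)=\gamma^{-1}\big(\langle L_+g_1,g_1\rangle+\|g_2\|_{L^2}^2\big),\qquad g=\Theta v .$$
This form is coercive plus compact. By (1.2), it is positive definite on a subspace of codimension $K+d$, and its kernel is $Z=\operatorname{span}\{\partial_j\varphi\}$. The group $U(t)=D\Psi_t(\varphi)$ preserves $h$ and is the identity on $Z$.

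Boosting the solutions $e^{\pm k_jt}\rho_j$ of $\ddot w+L_+w=0$ gives the following solutions of the equation linearized at the moving soliton:
$$e^{\pm k_jt/\gamma}g_j^\pm(x-\ell t),\qquad g_j^\pm(x)=e^{\mp k_j\xi\cdot x}\rho_j(Bx).$$
We have $g_j^\pm\in H^1$, because $|\xi\cdot x|\le|Bx|$. The Cauchy data $e_j^\pm$ of these solutions are linearly independent, and $U(t)e_j^\pm=e^{\pm k_jt/\gamma}e_j^\pm$. Put $X^\pm=\operatorname{span}\{e^\pm_1,\dots,e_K^\pm\}$.

**Lemma 2.** *Let $X^0\supset Z$ be the $h$-orthogonal space of $X^+\oplus X^-$. Then $\mathcal H=X^+\oplus X^-\oplus X^0$ is a $U$-invariant splitting, and for $v\in X^0$ and $n\in\mathbb Z$,*
$$h(v,v)\simeq\operatorname{dist}(v,Z)^2,\qquad \|U(n)v\|\lesssim(1+|n|)\|v\|.$$

*Proof.* By invariance, $h$ vanishes on $X^+\times X^+$ and on $X^-\times X^-$. Suppose that $h(v,X^-)=0$ and $h(v,v)\le0$. Then $h\le0$ on $X^-+Z+\mathbb Rv$. This space therefore has dimension at most $K+d$, so $v\in X^-\oplus Z$.

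Taking $v\in X^+$ shows that $h$ pairs $X^+$ and $X^-$ nondegenerately, which gives the splitting. Taking $v\in X^0$ shows that $h>0$ on $X^0\setminus Z$.

Suppose that unit vectors $v_n\in X^0\cap Z^\perp$ satisfy $h(v_n,v_n)\to0$. Any weak limit $v$ has $h(v,v)\le0$, so $v=0$. The compact part of $h(v_n,v_n)$ then tends to $0$, which contradicts the coercivity of the other part. This proves the first estimate.

It follows that $\operatorname{dist}(U(n)v,Z)\lesssim\|v\|$ for $v\in X^0$. Since $U(1)-1$ vanishes on $Z$, we get $\|U(n+1)v-U(n)v\|\lesssim\|v\|$. Summing gives the second estimate. ∎

Write $v^\pm=\Pi^\pm v$ for the components of $v$ in $X^\pm$. Put $X^{cs}=X^-\oplus X^0$ and $v^{cs}=v-v^+$. Lemma 2 and Taylor's formula give, for small $v\perp Z$,
$$\|v\|\lesssim\|v^+\|+\|v^-\|+|W(\varphi+v)-W(\varphi)|^{1/2}.\tag{3.1}$$

The growth on $X^+$ is exponential, and the growth on $X^{cs}$ is at most linear. So we can fix a large integer $T$ and a number $\mu\ge2$ such that $A=U(T)$ satisfies
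$$\|A|_{X^-}\|\le\tfrac12,\qquad \|A|_{X^{cs}}\|\le\mu-1,\qquad \|Ay\|\ge3\mu^2\|y\|\quad(y\in X^+).\tag{3.2}$$
Put $\Psi=\Psi_T$, so that $A=D\Psi(\varphi)$.

## 4. Trapped solutions near $S_\xi$

The map $c\mapsto\tau_c\varphi$ is an injective $C^2$ immersion, and it tends weakly to $0$ at infinity. Hence
$$\|\tau_c\varphi-\varphi\|\simeq\min(|c|,1).\tag{4.1}$$
The projections $\Pi^\pm$ have finite rank, and $\tau$ is a strongly continuous unitary group. Hence, in operator norm,
$$\Pi^\pm\tau_c\to\Pi^\pm,\qquad\tau_c\Pi^\pm\to\Pi^\pm\qquad(c\to0).\tag{4.2}$$

For small $w$, the function $c\mapsto\|\varphi+w-\tau_c\varphi\|^2$ attains its minimum only where $|c|\lesssim\|w\|$, and it is strictly convex there. So every $u$ close to $S_\xi$ has a unique nearest point $\tau_c\varphi$, which depends continuously on $u$. Write $u=\tau_c(\varphi+v(u))$. The map $v$ is continuous and translation invariant, with $v(u)\perp Z$ and $\|v(u)\|=d_\xi(u)$.

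For $u=\varphi+w$ we have $w=\tau_cv(u)-c\cdot\nabla\varphi+O(|c|^2)$. Since $\Pi^\pm Z=0$, (4.2) gives
$$v(\varphi+w)^\pm=w^\pm+o(\|w\|).\tag{4.3}$$
Along an orbit $u_n=\Psi^nu_0$ put $v_n=v(u_n)$. Then $v_{n+1}=v(\Psi(\varphi+v_n))$, so
$$\|v_{n+1}\|\lesssim\|v_n\|,\qquad v_{n+1}^\pm=Av_n^\pm+o(\|v_n\|).\tag{4.4}$$

We choose $\delta>0$ small, and afterwards $r\ll\delta$. The trapped set is
$$\mathcal T_\xi=\{u_0:\ d_\xi(u_n)\le\delta\text{ for all }n\ge0\}.$$

### Stability

**Lemma 3.** *If $d_\xi(u_n)\le\delta$ for $0\le n\le N$, then $\max_{n\le N}\|v_n\|\lesssim\|v_0\|+\|v_N^+\|$, uniformly in $N$. If $u_0\in\mathcal T_\xi$, then $\sup_n\|v_n\|\lesssim\|v_0\|$.*

*Proof.* Let $m\le\delta$ be the maximum or supremum in question. Iterate (4.4) forward on $X^-$ and backward on $X^+$. By (3.2),
$$\|v_n^-\|\le\|v_0^-\|+o(m),\qquad\|v_n^+\|\le2^{n-N}\|v_N^+\|+o(m).$$
In the second case let $N\to\infty$. By conservation, $|W(\varphi+v_n)-W(\varphi)|\lesssim\|v_0\|^2$. Insert these bounds in (3.1) and absorb the term $o(m)$. ∎

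### Existence

**Lemma 4.** *For each $x\in X^{cs}$ with $\|x\|<r$ there is $y\in X^+$ with $\|y\|\le2r$ and $\varphi+x+y\in\mathcal T_\xi$.*

*Proof.* Regard the orbit of $u_0=\varphi+x+y$ as a function of $y\in X^+$. Define open sets
$$\Omega_0=\{\|y\|<2r\},\qquad\Omega_{n+1}=\{y\in\Omega_n:\|v_n^+\|<r\}.$$
We prove by induction that:

- $d_\xi(u_j)\le\delta$ on $\overline\Omega_n$ for $j\le n$;
- $\|v_n^+\|>r$ on $\partial\Omega_n$;
- $\deg(v_n^+,\Omega_n,0)\ne0$.

For $n=0$ this holds because $v_0^+=y+o(r)$ by (4.3).

Assume it for $n$. On $\overline\Omega_{n+1}$, Lemma 3 gives $\|v_n\|\lesssim r$. So by (4.4), $\|v_{n+1}\|\le\delta$ and $\|v_{n+1}^+-Av_n^+\|<r$ there. On $\partial\Omega_{n+1}$ we have $\|v_n^+\|=r$, hence $\|Av_n^+\|\ge2r$ and $\|v_{n+1}^+\|>r$. Linear homotopy and excision now give
$$\deg(v_{n+1}^+,\Omega_{n+1},0)=\deg(Av_n^+,\Omega_{n+1},0)=\pm\deg(v_n^+,\Omega_n,0)\neq0 .$$

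Thus the nested compact sets $\overline\Omega_n$ are nonempty. Take $y$ in their intersection. ∎

### Differences

We use the equivalent norm $|z|=\max(\|z^+\|,\|z^{cs}\|)$. Let $u_0,\tilde u_0\in\mathcal T_\xi$ with $\|u_0-\varphi\|\le\delta$. Write $u_n=\tau_{c_n}(\varphi+w_n)$, with $\|w_n\|\le\delta$ and $c_0=0$. By (4.1), $b_n=c_n-c_{n+1}=O(\delta)$. Translate both orbits by the same vectors:
$$z_n=\tau_{-c_n}(\tilde u_n-u_n).$$
Since both orbits are trapped, $|z_n|\lesssim1$. Also $z_{n+1}=\tau_{b_n}[\Psi(\varphi+w_n+z_n)-\Psi(\varphi+w_n)]$, so
$$z_{n+1}=A_nz_n+R_n,\qquad A_n=\tau_{b_n}D\Psi(\varphi+w_n),\qquad|R_n|\lesssim|z_n|^2.\tag{4.5}$$
For small $z_n$ the last bound is Taylor's formula. Otherwise it holds because $z_n$ and $z_{n+1}$ are bounded. In particular $|z_{n+1}|\lesssim|z_n|$.

The operators $A_n=\tau_{b_n}A+O(\delta)$ do not depend on $\tilde u_0$. By (4.2), both $\Pi^+A_n-A\Pi^+$ and $(1-\Pi^+)A_n-\tau_{b_n}A(1-\Pi^+)$ tend to $0$ in norm as $\delta\to0$, uniformly in $n$. So for small $\delta$,
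$$\|(A_nz)^+-Az^+\|\le\tfrac12|z|,\qquad\|(A_nz)^{cs}\|\le(\mu-\tfrac12)|z|.\tag{4.6}$$

**Lemma 5.** *If $|z_0|\le\sqrt\delta$, then $\|z_0^+\|\le\|z_0^{cs}\|$, and $|z_n|\le C_\delta\,\mu^n|z_0|$ for all $n\ge0$.*

*Proof.* Whenever $|z_n|\le\sqrt\delta$, (4.5) and (4.6) give
$$\|z_{n+1}^+\|\ge3\mu^2\|z_n^+\|-|z_n|,\qquad\|z_{n+1}^{cs}\|\le\mu|z_n|.\tag{4.7}$$
We claim that $\|z_n^+\|\le\|z_n^{cs}\|$ for every such $n$.

Suppose not. By (4.7), the inequality $\|z^+\|>\|z^{cs}\|$ then persists, and $|z|$ at least doubles at each step, until the first $m>n$ with $|z_m|>\sqrt\delta$. At that step
$$\sqrt\delta<\|z_m^+\|=|z_m|\lesssim\sqrt\delta .$$
But $d_\xi(\varphi+w_m+z_m)=d_\xi(\tilde u_m)\le\delta$. So (4.3), applied to $w_m+z_m$, gives $\|z_m^+\|\le C\delta+o(\sqrt\delta)$. For small $\delta$ this is a contradiction, and the claim follows.

Now let $m\le\infty$ be the first index with $|z_m|>\sqrt\delta$. The claim and (4.7) give $|z_n|\le\mu^n|z_0|$ for $n<m$. For $n\ge m$, boundedness gives
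$$|z_n|\lesssim1\le\delta^{-1/2}|z_m|\lesssim\delta^{-1/2}|z_{m-1}|\le\delta^{-1/2}\mu^n|z_0|.\qquad∎$$

From now on $\delta$ and $r$ are fixed.

### The local manifold

**Proposition 6.** *There is $r_\xi\in(0,1]$ such that $N_\xi=\mathcal T_\xi\cap\{d_\xi<r_\xi\}$ is a translation invariant $C^{1,1}$ submanifold of codimension $K$, with tangent space $X^{cs}$ at $\varphi$. Moreover:*

*(a) if $u\in N_\xi$, then $d_\xi(\Phi_tu)\le C_\xi\, d_\xi(u)$ for all $t\ge0$;*

*(b) if $d_\xi(\Phi_tu)<r_\xi$ for all $t\ge0$, then $u\in N_\xi$.*

*Proof.* Lemma 5 with $u_0=\varphi$ shows that the point $y$ in Lemma 4 satisfies $\|y\|\le\|x\|$. By Lemma 5 again, the part of $\mathcal T_\xi$ in the box $|u-\varphi|<r$ is exactly a graph
$$\{\varphi+x+g(x):x\in X^{cs},\ \|x\|<r\},$$
where $g$ takes values in $X^+$, is $1$-Lipschitz, and vanishes at $0$.

Take $u_0$ and $\tilde u_0$ on the graph, above $x$ and $x+e$. Then $|z_0|=\|e\|$. Work in the Banach space of sequences with norm $\|z\|_*=\sup_n\mu^{-2n}|z_n|$. By Lemma 5 and (4.5),
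$$\|z\|_*<\infty,\qquad\|R\|_*\lesssim\|e\|^2 .$$
Define a linear operator $\Gamma$ on this space, independent of $e$, by
$$(\Gamma \zeta)_0^{cs}=0,\qquad(\Gamma \zeta)^{cs}_{n+1}=(A_n\zeta_n)^{cs},\qquad(\Gamma \zeta)_n^+=A^{-1}\big[\zeta_{n+1}^++A\zeta_n^+-(A_n\zeta_n)^+\big].$$
By (3.2) and (4.6),
$$\|\Gamma\|\le\max\Big(\frac1\mu,\ \frac{\mu^2+1/2}{3\mu^2}\Big)\le\frac12 .$$
Equation (4.5) says that $(1-\Gamma)z=(e,0,0,\dots)+O(\|R\|_*)$. Invert $1-\Gamma$ and read off $z_0^+$. This gives a bounded linear map $L_x$ such that
$$\|g(x+e)-g(x)-L_xe\|\le C\|e\|^2,\tag{4.8}$$
with $C$ independent of $x$ and $e$. Thus $Dg(x)=L_x$.

Let $x'$ be near $x$ and let $\|e\|=\|x'-x\|$. Applying (4.8) to the pairs $(x,x')$, $(x,x'+e)$ and $(x',x'+e)$ gives $\|(L_{x'}-L_x)e\|\le6C\|e\|^2$. Hence $g$ is $C^{1,1}$.

For $x=0$ we may take $A_n=A$. Then $\Gamma$ preserves the sequences with values in $X^{cs}$, so $L_0=0$.

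Choose $r_\xi\le\delta$ so that the ball $\|u-\varphi\|<r_\xi$ lies in the box. By translation invariance, $N_\xi$ is a manifold as stated. Property (b) is immediate. Property (a) follows from Lemma 3 and Lipschitz dependence on the data for $0\le t\le T$. ∎

## 5. Proof of Theorem 1, except (4)

Since $Q$ is radial, $P(\vec Q_\xi)=-\kappa\xi$ with $\kappa=\|\partial_1Q\|_{L^2}^2$. So the conserved quantity $\pi=-P/\kappa$ equals $\xi$ on $S_\xi$. The function
$$\varepsilon(\xi)=\tfrac12\sup_\eta\big(r_\eta-\|\vec Q_\xi-\vec Q_\eta\|\big)$$
is positive and continuous. Therefore
$$O_0=\{u:\ d_{\pi(u)}(u)<\varepsilon(\pi(u))\}$$
is open and translation invariant, and it contains $S$. Let $\mathcal T$ be the set of data whose solutions stay in $O_0$ throughout their forward lifespan. These solutions are bounded, because $\pi$ is conserved, so they are forward global. Two facts relate $\mathcal T$ to the local manifolds.

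(i) *Near each of its points, $\mathcal T$ is contained in some $N_\eta$.* Given $u\in\mathcal T$, choose $\eta$ such that $\varepsilon(\xi)+\|\vec Q_\xi-\vec Q_\eta\|<r_\eta$ at $\xi=\pi(u)$. The same inequality holds for nearby $\xi$. Now apply Proposition 6(b).

(ii) *Near $\vec Q_\xi$, the manifold $N_\xi$ is contained in $\mathcal T$.* This follows from Proposition 6(a), since $O_0$ contains a tube around $S_\xi$.

Define $M$ to be the union of all $C^1$ submanifolds of $\mathcal H$ of codimension $K$ that are contained in $\mathcal T$. If $u$ lies on such a submanifold $N$, then by (i), near $u$,
$$N\subset M\subset\mathcal T\subset N_\eta .$$
The two outer manifolds have the same finite codimension. By the inverse function theorem, all four sets coincide near $u$. So $M$ is an embedded $C^{1,1}$ submanifold of codimension $K$, and it is relatively open in $\mathcal T$. This gives (1).

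The maps $\Phi_t$ for $t\ge0$ and $\tau_c$ are diffeomorphisms that send $\mathcal T$ into itself. This gives (2) and (3).

By (ii) and (3), $M$ coincides with $N_\xi$ in a tube around each $S_\xi$. In particular $S\subset M$. Proposition 6(a) then gives (6), with $O'$ a union of sufficiently thin tubes.

At $\xi=0$ we have $e_j^-=(\rho_j,-k_j\rho_j)$. Every $v$ in the tangent space $X^{cs}$ satisfies
$$0=h(v,e_j^-)=-k_j\langle k_jv_1+v_2,\rho_j\rangle_{L^2}.$$
Since $g(x)=O(\|x\|^2)$, this gives (5).

Finally, $O_*=O_0\setminus\overline{\mathcal T\setminus M}$ is open and translation invariant, and $\mathcal T\cap O_*=M$. A solution that never leaves $O_*$ starts in $\mathcal T\cap O_*$. This gives (7).

**Remark 7.** Property (6) fails for neighborhoods that shrink to $S$ as $|c|\to\infty$. A solution that travels to infinity inside such a neighborhood has exactly the energy and momentum of a soliton. However, take $\xi\neq0$ and $v\in X^0\setminus Z$ with $DP(\varphi)v=0$, and let $u_s=\varphi+sv+g(sv)\in M$. Then $\pi(u_s)=\xi+O(s^2)$, so $W(\vec Q_{\pi(u_s)})-W(\varphi)=O(s^4)$, whereas $W(u_s)-W(\varphi)\simeq s^2$.

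## 6. Proof of (4)

By (7), it suffices to show that $u\circ\Lambda$ is a solution that stays close to $S$.

The set $\Lambda(\{t\ge0\})$ contains points with negative times. As in [NS], $u$ is continued to them by finite speed of propagation. Namely, if a global solution has the same data as $u$ on an open set at some time, we use it to define $u$ on the domain of dependence of that set. By uniqueness in light cones, such continuations agree with $u$ and with each other.

We use the classical fact that energy and momentum transform as a Lorentz vector. If $u$ and $u\circ\Lambda$ are global solutions with compactly supported data, of (1.1) or of the free equation, it gives
$$E(u\circ\Lambda)\le C_\Lambda\big(|E(u)|+|P(u)|\big).\tag{6.1}$$
This is the divergence theorem for the stress-energy tensor. It is justified by mollification, since $f(u)\in L^1_{\rm loc}L^2$.

**Lemma 8.** *Let $\phi$ be a soliton solution and $I\ni0$ a compact interval. If $\vec u(0)$ is close enough to $\vec\phi(0)$, then $u\circ\Lambda$ is a solution on $I$. It tends to $\phi\circ\Lambda$ in $Y(I)$ as $\vec u(0)\to\vec\phi(0)$.*

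*Proof.* Note that the slab $\Lambda(I\times\mathbb R^d)$ meets each region $\{|x|\le R+|t|\}$ in a compact set.

*Step 1: bounded regions.* We claim that
$$\|w\circ\Lambda\|_{Y(I)}\lesssim\|\vec w(0)\|+\|G\|_{L^1(\mathbb R;L^2)},\qquad G=(\Box+1)w.\tag{6.2}$$
By density, we may take the data and $G$ smooth and compactly supported. For $G=0$, use (6.1) and (2.1). In general $w=w^{\rm free}+\int_0^tw_s\,ds$, where $w_s$ is the free wave with data $(0,G(s))$ at time $s$. Since $w_s$ vanishes at time $s$, we have pointwise
$$|\partial w|\le|\partial w^{\rm free}|+\int_{\mathbb R}|\partial w_s|\,ds,$$
where $\partial$ is the identity or any first-order space-time derivative. Minkowski's inequality now gives (6.2).

Let $\chi\in C_c^\infty(\mathbb R^d)$, and let $J\ni0$ be a compact interval with $\Lambda(I\times\operatorname{supp}\chi)\subset J\times\mathbb R^d$. Apply (6.2) with the source $1_Jf(u)$. It shows that, for solutions $u$ on $J$, the function $\chi\cdot(u\circ\Lambda)$ belongs to $Y(I)$ and depends continuously on $\vec u(0)$.

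*Step 2: small solutions.* We show that if $\sigma=\|\vec u(0)\|$ is small, then $u\circ\Lambda$ is a global solution with data of size $O(\sigma)$.

Suppose first that the data are compactly supported. Let $u^\theta$ have data $\theta\vec u(0)$, for $0\le\theta\le1$. By Step 1, $u^\theta\circ\Lambda$ is a global solution whose data depend continuously on $\theta$ and vanish at $\theta=0$. Its energy is at most $C\sigma^2$, by (6.1). Since $E\simeq\|\cdot\|^2$ near $0$, its data remain $O(\sigma)$ up to $\theta=1$.

In general, cut the data off smoothly at radius $n$. The resulting solutions $u^n$ equal $u$ on any given bounded set once $n$ is large. So the data of $u^n\circ\Lambda$ are eventually constant on each ball, and their limit is $O(\sigma)$ in $\mathcal H$. By finite speed of propagation, the global solution with these limiting data is $u\circ\Lambda$.

*Step 3: gluing.* Let $\sigma>0$ be small. There is $R$ such that all data near $\vec\phi(0)$ agree, on $|x|>R$, with data of norm less than $\sigma$. The corresponding small solution $u^e$ continues $u$ to $\{|x|>R+|t|\}$.

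Choose $\chi\in C_c^\infty$ with $|\chi|,|\nabla\chi|\le1$, equal to $1$ on a large ball. If the ball is large enough, then $\Lambda(I\times\operatorname{supp}(1-\chi))$ lies in $\{|x|>R+|t|\}$, and $\|(1-\chi)(\phi\circ\Lambda)\|_{Y(I)}<\sigma$. For $\vec u(0)$ close to $\vec\phi(0)$, the solution $u$ exists on the interval $J$ of Step 1, and
$$(u-\phi)\circ\Lambda=\chi\cdot\big((u-\phi)\circ\Lambda\big)+(1-\chi)\cdot\big((u^e-\phi)\circ\Lambda\big).$$
In $Y(I)$, the first term tends to $0$ by Step 1, and the second is $O(\sigma)$ by Step 2. Also $u\circ\Lambda$ solves (1.1) in distributions. Since $\sigma$ is arbitrary, the lemma follows. ∎

Now let $\phi(t,x)=Q_\xi(x-\ell t)$. The solitons are the radial profile $Q$ evaluated at the Minkowski distance from a timelike line. So $\phi\circ\Lambda$ is a soliton, with data in some $S_\eta$.

Let $\vec u(0)\in M$ tend to $\tau_c\vec Q_\xi$. By Proposition 6(a), continuity of $\Phi_1$, and (4.1), we have uniformly in $n\ge0$
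$$\vec u(n)=\tau_{c_n}\big(\vec Q_\xi+o(1)\big),\qquad c_0=c,\qquad c_{n+1}-c_n=\ell+o(1).$$
Let $s_n$ be the time coordinate of $\Lambda^{-1}(n,c_n)$. Then $s_0$ is fixed, and $s_{n+1}-s_n=a+o(1)$, where $a>0$ because $(1,\ell)$ is future timelike. So there is a fixed compact interval $I$ such that the interiors of the intervals $s_n+I$ cover $[0,\infty)$.

Apply Lemma 8 to each solution $u(n+\cdot,c_n+\cdot)$. It shows that $u\circ\Lambda$ is a solution on $[0,\infty)$ along which $d_\eta=o(1)$ uniformly. This solution stays in $O_*$, so it lies on $M$ by (7). The proof of Theorem 1 is complete. ∎

## Appendix. Stable and unstable manifolds

**Theorem 9.** *There is a Lipschitz submanifold $M_s\supset S_0$ of dimension $K+d$, of the form*
$$M_s=\{\tau_c(\vec Q_0+a+\psi(a)):\ a\in X^-,\ |a|<r,\ c\in\mathbb R^d\},$$
*where $\psi$ is Lipschitz with values in $X^0\oplus X^+$. It is invariant under translations and the forward flow. Each solution on it converges exponentially to a point of $S_0$. Time reversal gives the unstable manifold.*

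Here $\xi=0$, and $|a|$ is the Euclidean norm of the coordinates of $a$ in the basis $e_j^-$.

*Proof.* The coordinates of $w^-$ are
$$a_j=\tfrac12\langle w_{(1)}-k_j^{-1}w_{(2)},\rho_j\rangle_{L^2},\qquad w=(w_{(1)},w_{(2)}).\tag{A.1}$$
Put $w^\sharp=w-w^-$. By Lemma 2, we can choose $T$ and $\nu>1$ so that $\|A|_{X^-}\|\le1/(4\nu)$ and $\|A^{-1}|_{X^0\oplus X^+}\|\le\nu/4$. Let $R(w)=\Psi(\varphi+w)-\varphi-Aw$. A sequence $\varphi+w_n$ is an orbit with $w_0^-=a$ exactly when
$$w_0^-=a,\qquad w_{n+1}^-=Aw_n^-+R(w_n)^-,\qquad w_n^\sharp=A^{-1}\big(w_{n+1}-R(w_n)\big)^\sharp .$$
The right-hand sides define a $\frac12$-contraction on a small ball for the norm $\sup_n\nu^n\max(\|w_n^-\|,\|w_n^\sharp\|)$. For small $a$ there is thus a unique solution $w(a)$ in that ball. It is Lipschitz in $a$ and vanishes at $a=0$. Put $\psi(a)=w_0(a)^\sharp$. Exponential convergence is built into the norm.

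For small $t\geq0$, uniqueness gives $\Phi_t(\varphi+w_0(a))=\varphi+w_0(a(t))$. By (A.1) and (1.1), $\dot a_j=-k_ja_j+O(|a|^2)$. So $|a(t)|$ decreases, and $M_s$ is forward invariant.

It remains to check that $(a,c)\mapsto\tau_c(\varphi+w_0(a))$ is a locally bi-Lipschitz embedding. Since $\Psi$ is $C^{1,1}$, for small $b$ we have
$$\tau_bw_{n+1}=\Psi(\tau_b\varphi+\tau_bw_n)-\Psi(\tau_b\varphi)=\Psi(\varphi+\tau_bw_n)-\varphi+O(|b|\,\|w_n\|).$$
Also $(\tau_bw_0)^-=a+O(|b||a|)$ by (A.1). So $\tau_bw$ is a fixed point up to an error $O(|b||a|)$, and hence $\|\tau_bw_0-w_0\|\lesssim|b||a|$. Therefore
$$\tau_b(\varphi+w_0(a'))-(\varphi+w_0(a))=\big[w_0(a')-w_0(a)-b\cdot\nabla\varphi\big]+O\big(|b|(|b|+r)\big).$$
The bracket has norm $\simeq|a'-a|+|b|$, because its $X^-$ component is $a'-a$ and $w_0$ is Lipschitz. When $b$ is not small, the left side is bounded below by (4.1), provided $r$ is small. ∎
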